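\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\out}[2]{\overline{#1}\langle #2\rangle}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathcal R}
\newcommand{\lv}{\mathrm{lv}}
\newcommand{\Ded}{\mathrm{Ded}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\All}{\mathsf{All}}
\newcommand{\Some}{\mathsf{Some}}
\newcommand{\Test}{\mathsf{Test}}
\newcommand{\Chk}{\mathsf{Check}}
\newcommand{\sel}{\mathsf{sel}}

\title{Deciding Open Bisimulation for the Applied $\pi$-calculus\\
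in Polynomial Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Open bisimilarity is the intuitionistic form of bisimilarity: an input
remains a variable until some transition needs its value, and equality of
messages is not assumed to be decidable. We show that in the finite applied
$\pi$-calculus this choice lowers the complexity of equivalence checking.
Strong and weak open bisimilarity, with mismatch, are decidable for every
subterm convergent theory, with or without exclusive or. They are
PSPACE-complete when each left-hand side has at most one defined symbol below
its root. This class includes all constructor-based theories, for which
classical labelled bisimilarity is coNEXP-hard. With two such symbols, open
bisimilarity becomes coNEXP-complete. The upper bounds persist when the prover
may apply the excluded middle to equations of polynomial total size, so no
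polynomial amount of excluded middle recovers labelled bisimilarity unless
PSPACE equals NEXP. The main tool is an interpolation property of attacker
substitutions, which keeps the positions of the bisimulation game small.
\end{abstract}

\section{Introduction}

We determine the complexity of open bisimilarity \cite{sangiorgi} for finite
processes of the applied $\pi$-calculus \cite{af}, in which messages are terms
modulo an equational theory. Our starting point is the analysis of the
$\pi$-calculus by Tiu and Miller \cite{tm}. They show that a single definition
in an intuitionistic logic specifies both open and late bisimilarity. The open
relation arises when names are eigenvariables, instantiated on demand. The late
relation arises when free names are $\nabla$-quantified and the excluded middle
is assumed for equality. Proof search decides the former, and they leave open
how a procedure for the latter should select instances of the excluded middle.

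A standard argument for open bisimilarity is that lazy instantiation should be
cheaper than case analysis. The pure $\pi$-calculus cannot confirm this at the
level of complexity classes, since classical bisimilarity of finite processes
is already in PSPACE. The question becomes substantial for cryptographic
protocols, where an input ranges over all messages that an attacker can
compute. There, classical labelled bisimilarity is coNEXP-complete for
constructor-destructor subterm convergent theories \cite{deepsec}. Open
bisimilarity was shown to be decidable for the spi-calculus, with fixed
primitives and no mismatch, by Tiu and Dawson \cite{td}. It has since been
defined for arbitrary theories and used in the analysis of electronic passports
\cite{horne,hm}. To our knowledge, its decidability in that setting and its
complexity in either setting have not been determined.

We prove that open bisimilarity is decidable for all subterm convergent
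theories, with mismatch and with exclusive or, and that it is PSPACE-complete
for the \emph{thin} ones: those in which no left-hand side has more than one
proper subterm with a defined head. The usual theories of pairing, encryption,
signatures and hashing are thin. Without this condition the problem is
coNEXP-complete. We obtain the upper bounds for a chain of relations $\sim^k$
between open and labelled bisimilarity, where $k$ limits the use of the
excluded middle. Each of them is a sound method for proving labelled
bisimilarity, and for thin theories the space required is polynomial in $k$ and
in the size of the input.

The difficulty lies in the size of the attacker's substitution. Solving the
constraints of one transition can enlarge it polynomially, and this cannot be
repeated in every round. Nor can we solve all accumulated constraints afresh,
since the attacker is bound by the instantiations that the defender has already
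seen. We show that between the old substitution and any new one there is a
third, which enables the same transition and whose size obeys an additive
recurrence.

Sections~\ref{sec:calc} and~\ref{sec:meta} introduce the calculus and its
substitutions, and Section~\ref{sec:open} defines the relations $\sim^k$. The
results are stated in Section~\ref{sec:results}. Section~\ref{sec:auto} gives
the decision procedure, and Section~\ref{sec:related} discusses earlier work.
The longer proofs are in the appendices.

\section{Overview of the calculus}
\label{sec:calc}

\emph{Terms} are built from names and variables with the symbols of a finite
signature $\F$. A rewrite system $\R$ over $\F$ is \emph{subterm convergent} if
it is confluent and terminating and, in each rule $\ell\to r$, the term $r$ is
a proper subterm of $\ell$ or a ground normal form. Rules contain no names. A
symbol is \emph{defined} if it is the head of a left-hand side.

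\begin{definition}
A \emph{theory} is a subterm convergent system $\R$, possibly together with
exclusive or: an associative and commutative symbol $\oplus$ with a unit, both
outside $\F$, such that $x\oplus x$ equals the unit. The theory is \emph{thin}
if each left-hand side of $\R$ has at most one proper subterm with a defined
head.
\end{definition}

Every constructor-based system is thin, since it has no such subterms at all.
The theory of \cite{hm} is also thin. It has projections and the two rules
$\mathsf{dec}(\mathsf{enc}(x,y),y)\to x$ and
$\mathsf{enc}(\mathsf{dec}(x,y),y)\to x$.

We use the standard normal forms for a theory, which we call \emph{values}. An
\emph{atom} is a name, a variable, or a term $f(\bar t)$, with $f\in\F$ and
values $\bar t$, that is not an instance of a left-hand side. A value is a
finite sum of distinct atoms, so the values form a vector space over
$\mathbb F_2$. Each term is equal in the theory to exactly one value. The atoms
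that \emph{occur} in a value are its summands and, recursively, the atoms that
occur in their arguments. If $\oplus$ is absent, the values are just the atoms.
In that case the reader should take every sum to have exactly one summand, and
the span of a set to be the set itself.

A \emph{step} is an expression $f(\bar t)$ with $f\in\F$ and values $\bar t$.
It is either an atom or a redex $\ell\sigma$. A redex has the value $r\sigma$,
and therefore:
\begin{equation}\tag{$*$}
\parbox{.82\textwidth}{every atom occurring in the value of a redex $f(\bar t)$
occurs in $\bar t$ or in a ground right-hand side.}
\end{equation}

A \emph{literal} $L$ is an equation $u=v$ or a disequation $u\ne v$ between
terms, and a \emph{guard} is a finite set of literals. The finite processes are
\[
P ::= 0 \;\mid\; \tau.P \;\mid\; \out uv.P \;\mid\; u(y).P \;\mid\; [L]P
\;\mid\; P+P \;\mid\; P\,|\,P \;\mid\; \nu a.P .
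\]
We rename all bound names and variables apart and then erase the restrictions.
Thus all names are private, and public data are constants of $\F$ or free
variables. A transition carries a prefix $\lambda$ and a guard. Transitions are
given by the following rules and their symmetric variants for $+$ and $|$.
\begin{itemize}
\item $\lambda.P\tr{\lambda,\emptyset}P$.
\item If $P\tr{\lambda,G}P'$, then $[L]P\tr{\lambda,G\cup\{L\}}P'$,
$P+Q\tr{\lambda,G}P'$ and $P|Q\tr{\lambda,G}P'|Q$.
\item If $P\tr{\out uv,G}P'$ and $Q\tr{u'(y),G'}Q'$, then
$P|Q\tr{\tau,\,G\cup G'\cup\{u=u'\}}P'\,|\,Q'\{v/y\}$.
\end{itemize}

\section{Some meta-theory of respectful substitutions}
\label{sec:meta}

Each variable $x$ has a \emph{level} $\lv(x)\in\mathbb N$, and there are
infinitely many variables of each level. The level of an input will be the
number of outputs that precede it. It records what the position of a $\forall$
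among the $\nabla$'s of a quantifier prefix records in \cite{tm}.

A \emph{frame} is a list $\Phi=(\phi_1,\dots,\phi_n)$ of terms in which the
variables of $\phi_j$ have level less than $j$. A \emph{recipe} is a term
without names that may contain the \emph{handles} $w_1,w_2,\dots$. Its level is
the maximum of the levels of its variables and the indices of its handles, or
$0$ if it has none. With frames of length $n$ we use only variables and recipes
of level at most $n$. We write $M[\Phi]$ for the value of the recipe $M$ after
each $w_j$ is replaced by $\phi_j$. Frames $\Phi$ and $\Psi$ are
\emph{statically equivalent} if, for all recipes $M$ and $M'$, we have
$M[\Phi]=M'[\Phi]$ exactly when $M[\Psi]=M'[\Psi]$.

A substitution $\theta$ is \emph{respectful} if it maps each variable $x$ to a
recipe of level at most $\lv(x)$. From now on $\theta$, $\rho$, $\pi$ and
$\kappa$ are respectful. The composite $\theta\rho$, which maps $x$ to
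$(x\theta)\rho$, is respectful too. Given a frame $\Phi$, there is a unique
homomorphism $\val\cdot_\theta$ from terms to values that fixes names and
satisfies
\begin{equation}\label{eq:val}
\val x_\theta=(x\theta)[\Phi\theta],\qquad\text{where }
\Phi\theta=(\val{\phi_1}_\theta,\dots,\val{\phi_n}_\theta).
\end{equation}
Existence and uniqueness follow by induction on $\lv(x)$. The same induction
shows that $\Phi\theta$ is a frame, and that its first $i$ entries depend only
on the recipes $x\theta$ with $\lv(x)<i$. All this can be restricted to terms
over any set $V$ that contains the variables of $\Phi$.

\begin{lemma}\label{lm:basic}
\emph{(a)} If $(x\theta)[\Phi\theta]=(x\theta')[\Phi\theta]$ for all $x\in V$,
then $\val u_\theta=\val u_{\theta'}$ for all terms $u$ over $V$.

\emph{(b)} There is an endomorphism $\eta$ of the algebra of values, depending
only on $\Phi\theta$ and $\rho$, such that
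$\val u_{\theta\rho}=\eta(\val u_\theta)$ and
$(M\rho)[\Phi\theta\rho]=\eta(M[\Phi\theta])$ for all terms $u$ and recipes
$M$.
\end{lemma}
\begin{proof}
In (a), $\val\cdot_\theta$ satisfies the equations (\ref{eq:val}) for
$\theta'$. For (b), let $\eta$ be $\val\cdot_\rho$ computed in the frame
$\Phi\theta$. Induction on $M$ gives
$(M\rho)[\eta(\Phi\theta)]=\eta(M[\Phi\theta])$. Taking $M=x\theta$ shows that
$u\mapsto\eta(\val u_\theta)$ satisfies the equations (\ref{eq:val}) for
$\theta\rho$.
\end{proof}

Now fix a finite set $V$ of variables and two frames $\Phi_1,\Phi_2$ over $V$
of the same length. We write $\val\cdot^s_\theta$ for evaluation in $\Phi_s$. A
substitution $\theta$ \emph{satisfies} $u=v$ \emph{on side $s$} if
$\val u^s_\theta=\val v^s_\theta$, and otherwise it satisfies $u\ne v$ on that
side. It \emph{separates} if $\Phi_1\theta$ and $\Phi_2\theta$ are not
statically equivalent.

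We write $\theta\equiv\theta'$ if $\val x^s_\theta=\val x^s_{\theta'}$ for all
$x\in V$ and both sides $s$. We write $\theta\sqsubseteq\theta'$ if
$\theta\rho\equiv\theta'$ for some $\rho$. By Lemma~\ref{lm:basic}(b),
$\theta\equiv\theta'$ implies $\theta\rho\equiv\theta'\rho$, and so
$\sqsubseteq$ is a preorder. Satisfaction of equations is inherited upwards
along $\sqsubseteq$, and satisfaction of disequations downwards. The
\emph{variables of $\theta$} are those that occur in the recipes $x\theta$ with
$x\in V$.

\section{Open bisimilarity and the excluded middle}
\label{sec:open}

\begin{definition}
A \emph{position} $p$ consists of a finite set $V$ of variables, a substitution
$\theta$ and, for $s=1,2$, a process $P_s$, a frame $\Phi_s$ and a finite set
$D_s$ of disequations, all over $V$. The frames have the same length, and
$\theta$ satisfies $D_s$ on side $s$.

An \emph{instance} of $p$ is a substitution $\theta'\sqsupseteq\theta$ that
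satisfies $D_s$ on side $s$ for $s=1,2$. The position \emph{forces} a guard on
side $s$ if all its instances satisfy the guard on that side. It is
\emph{safe} if none of its instances separates. We write $p\le p'$ if $p$ and
$p'$ have the same $V$, processes and frames, and every instance of $p'$ is an
instance of $p$.
\end{definition}

The sets $D_s$ generalize distinctions. They correspond to the inequality
hypotheses on the left of a sequent in \cite{tm}, and a forced disequation is
an intuitionistic negation under those hypotheses. Passing from $p$ to
$p'\ge p$ may instantiate variables and add disequations. Forcing and safety
both pass from $p$ to $p'$.

Given variables $z$ and $x$, which stand for a channel and an input chosen by
the attacker, a transition $P\tr{\lambda,G}P'$ determines a \emph{move} of
$(P,\Phi)$ of one of three kinds:
\[
\begin{array}{lll}
\text{prefix }\lambda & \text{guard} & \text{result}\\\hline
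\tau & G & (P',\Phi)\\
\out uv & G\cup\{z=u\} & (P',(\Phi,v))\\
u(y) & G\cup\{z=u\} & (P'\{x/y\},\Phi).
\end{array}
\]
A \emph{strong reply} to a move is a move of the same kind on the other side. A
\emph{weak reply} is a sequence of moves on the other side, made of any number
of $\tau$-moves and, unless the challenge is a $\tau$-move, exactly one move of
the same kind. Its guard is the union of their guards.

\begin{definition}\label{def:game}
The strong (weak) \emph{open game with budget $k$} on $P_1$ and $P_2$ starts
with empty frames, no disequations and the identity substitution. Initially $V$
is the set of free variables, which have level $0$. A round at a position with
frames of length $n$ proceeds as follows.
\begin{enumerate}
\item Two new variables $z$ and $x$ of level $n$ are added to $V$, and $\theta$
maps them to distinct unused variables of level $n$. Call this position $p$.
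\item Attacker wins if he exhibits an instance of $p$ that separates. Otherwise
he chooses a move on some side $s$ and passes to a position $p'\ge p$ that
forces its guard on side $s$. If he cannot, he loses.
\item Defender may ask any number of \emph{queries}. A query is a side and an
equation between terms over $V$ and the names of that side. It costs the number
of its distinct subterms, and the total cost during the play must not exceed
$k$. Attacker answers by passing to a position above the current one that
forces either the equation or its negation on that side.
\item Defender chooses a strong (weak) reply whose guard is forced on its side.
If she cannot, she loses. The next round starts from the results of the move
and the reply.
\end{enumerate}
We write $P_1\sim^kP_2$ if Defender has a winning strategy. \emph{Open
bisimilarity} is $\sim^0$.
\end{definition}

We use one symbol for the strong and the weak relation, since every statement
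below applies to both. Plays are finite, because each round consumes a prefix
and each query consumes budget. Attacker can always answer a query, by adding
the disequation if $\theta$ does not satisfy the equation.

For $k=0$, Defender's winning positions form the largest relation that is
closed under $\le$, guarantees static equivalence, and has the transfer
property. This is the usual definition by histories and respectful
substitutions \cite{bn,tiu,horne,hm}, with levels in place of histories. The
disequations then matter only in the presence of mismatch. Several treatments
of mismatch have been proposed. We require closure under extension of the
distinction, as Liu, Tiu and Horne \cite{lth} do for the $\pi$-calculus. A
query is one instance of the excluded middle, followed by a case analysis.

\begin{example}
Sangiorgi's processes $c(x).(\tau.\tau+\tau)$ and
$c(x).(\tau.\tau+\tau+\tau.[x=y]\tau)$ are not strongly open bisimilar. After
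Attacker moves to $[x=y]\tau$, Defender can choose neither $\tau$ nor $0$. They
are related by $\sim^2$, since she can first ask whether $x=y$.
\end{example}

\begin{lemma}\label{lm:mono}
Let $p\le p'$. If Attacker wins from some stage of a round with position $p'$,
then he wins from the same stage, with the same pending move or query and the
same remaining budget, with position $p$.
\end{lemma}
\begin{proof}
After step~1, the instances of a position are the substitutions whose
restriction to the old $V$ was an instance before. Extending the frames does
not change the value of any term over $V$. Hence both operations preserve
$\le$. At Attacker's turn, every choice available from $p'$ is available from
$p$. At Defender's turn, every query or reply available at $p$ is available at
$p'$. It leads to Attacker's turn at two positions that are again related by
$\le$.
\end{proof}

For instance, when $k=0$ Attacker gains nothing by instantiating $x$ in the
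round that introduces it. So the early and late forms of open bisimilarity
agree, as they do in \cite{tm}.

Classical \emph{labelled bisimilarity} $\sim$ is defined by the following game.
In each round Attacker wins if $\theta$ separates. Otherwise he extends
$\theta$ by recipes for $z$ and $x$, and leaves it unchanged on the older
variables. There are no queries and no sets $D_s$, and a move or reply is
allowed when $\theta$ satisfies its guard. Variables inside recipes act here as
public constants.

\begin{proposition}\label{prop:sound}
${\sim^0}\subseteq{\sim^1}\subseteq{\sim^2}\subseteq\cdots\subseteq{\sim}$.
\end{proposition}
\begin{proof}
A larger budget only helps Defender. Suppose Attacker wins the classical game.
In the open game he plays the same substitutions and moves, adds the
disequations of his guards to the position, and answers queries as $\theta$
does. A forced guard is satisfied by $\theta$, so each reply of Defender is
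also a classical reply.
\end{proof}

\section{The complexity of open bisimilarity}
\label{sec:results}

The input of the decision problem is a theory, two finite processes, and a
budget $k$ written in unary.

\begin{theorem}\label{thm:upper}
Strong and weak $\sim^k$ are decidable in coNEXP. For thin theories they are
decidable in PSPACE.
\end{theorem}

\begin{theorem}\label{thm:lower}
Already for processes without mismatch, strong and weak open bisimilarity are
PSPACE-hard for every fixed theory. They are coNEXP-hard for the class of
theories in which each left-hand side has at most two proper subterms with a
defined head.
\end{theorem}

Thus open bisimilarity is PSPACE-complete for thin theories and coNEXP-complete
in general. The next result is due to Cheval, Kremer and Rakotonirina
\cite{deepsec} for a semantics in which destructors can fail. We include a
proof so that the comparison takes place within one calculus.

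\begin{proposition}\label{prop:classical}
Strong and weak labelled bisimilarity are coNEXP-hard for one fixed thin
theory, on processes without mismatch.
\end{proposition}

\begin{corollary}
Unless PSPACE $=$ NEXP, there is no polynomial $q$ such that, in that theory,
$P\sim Q$ implies $P\sim^{q(|P|+|Q|)}Q$.
\end{corollary}
\begin{proof}
Otherwise Proposition~\ref{prop:sound} and Theorem~\ref{thm:upper} put a
coNEXP-hard problem in PSPACE.
\end{proof}

In the applied calculus this limits every scheme for selecting equations on
which to use the excluded middle, however lazy. Theorem~\ref{thm:lower} and
Proposition~\ref{prop:classical} are proved in Appendix~\ref{app:lower}.

\section{Automation of proof search}
\label{sec:auto}

Terms and recipes are stored with shared subterms. Along a play, each input
binder is instantiated at most once. So on either side every subterm of a frame
entry or a guard, apart from the variables of $V$, is the image of a subterm of
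the initial process under one substitution. We can therefore fix a number $N$,
linear in the size of the input, that bounds all of the following:
\begin{itemize}
\item the arities, the size of each rule, and the number of atoms occurring in
ground right-hand sides;
\item the size of $V$, the length of the frames, and the number of Attacker's
turns in a play;
\item the number of distinct subterms of a frame together with a guard or
query on the same side.
\end{itemize}
Only the substitution remains to be bounded.

\begin{definition}\label{def:small}
The \emph{nodes} of a family of recipes are its distinct subterms with head in
$\F$. Suppose the family $(x\theta)_{x\in V}$ has $e$ variables and $m$ nodes,
of which $d$ have a defined head. A family of recipes is \emph{small} for
$\theta$ if it has at most
\[
m'=m+Nd+9N^2\ \text{ nodes}\qquad\text{and}\qquad
e'=e+Nm'+N+2\ \text{ variables}
\]
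and, when the theory is thin, at most $d'=d+9N^2$ nodes with a defined head.

A \emph{small instantiation} of $\theta$ is a pair $(\rho_1,\theta'')$ with
$\theta\rho_1\equiv\theta''$ such that the recipes $y\rho_1$, for the variables
$y$ of $\theta$, and the recipes $x\theta''$, for $x\in V$, together form a
small family.
\end{definition}

The following two propositions are proved in Appendix~\ref{app:interp}. In
both, $p$ is a position with substitution $\theta$, and the bounds given by $N$
hold.

\begin{proposition}[Interpolation]\label{prop:interp}
Let $p$ be safe, and let $p'\ge p$ force a guard $G$ on side $s$. There is a
small instantiation $(\rho_1,\theta'')$ of $\theta$ with the following
property. Replacing $\theta$ by $\theta''$ in $p$, and adding the disequations
of $G$ to $D_s$, gives a position $p''$ that forces $G$ on side $s$ and
satisfies $p\le p''\le p'$.
\end{proposition}

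\begin{proposition}\label{prop:unsafe}
Let $p$ be unsafe. There are a substitution $\rho_1$ and recipes $M_1,M_2$ such
that $\theta\rho_1$ is an instance of $p$, and $M_1,M_2$ have the same value in
exactly one of the frames $\Phi_s\theta\rho_1$. The recipes $M_1$, $M_2$ and
$y\rho_1$, for the variables $y$ of $\theta$, form a small family.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Define the \emph{bounded game} by three changes to Definition~\ref{def:game}.
\begin{enumerate}
\item To win by separation, Attacker must give $\rho_1,M_1,M_2$ as in
Proposition~\ref{prop:unsafe}.
\item To force a guard $G$, or the literal that answers a query, he must give a
small instantiation $(\rho_1,\theta'')$ such that $\theta''$ satisfies $D_1$,
$D_2$ and $G$ on their sides. The new position is formed as in
Proposition~\ref{prop:interp}.
\item Defender may choose any reply, forced or not. Attacker then wins if he
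refutes its guard. He may do so by pointing to an equation that $\theta$ does
not satisfy. He may also point to a disequation $u\ne v$ and give a small
instantiation that satisfies $D_1$, $D_2$ and $u=v$ on their sides.
\end{enumerate}
Attacker's choices in this game are legal in the open game, and he cannot
refute a forced guard. So a winning strategy in the bounded game wins the open
game.

Conversely, suppose he wins the open game. We maintain a position that is
winning for him in that game. If it is unsafe at step~2, he wins by
Proposition~\ref{prop:unsafe}. Otherwise all positions of the round are safe.
Whenever his strategy passes to $p'$, he passes instead to the position
$p''\le p'$ of Proposition~\ref{prop:interp}, which is still winning by
Lemma~\ref{lm:mono}. A forced reply leads to a winning position. If a reply is
not forced, then $\theta$ violates one of its equations, or some instance
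satisfies $u=v$ for one of its disequations $u\neq v$. In the second case
Proposition~\ref{prop:interp}, applied to that instance and the guard
$\{u=v\}$, provides a small refutation. Hence he wins the bounded game.

Each choice of Attacker can be checked in time polynomial in $N$, $m'$ and
$e'$. Indeed, the values in (\ref{eq:val}) are computed level by level, with
sums stored as sets of shared atoms. By $(*)$, each node and each subterm of a
process creates at most one new atom on each side. Each choice of Defender has
size polynomial in $N$.

Initially $m=d=0$ and $e\le N$. The recurrences of
Definition~\ref{def:small} are applied at most $N$ times, and step~1 adds two
variables in each round. For a thin theory we get $d\le 9N^3$ and $m=O(N^5)$,
and $e$ is polynomial as well. The bounded game is then an alternating
polynomial-time computation, so its winner can be found in PSPACE \cite{cks}.

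In general $d\le m$, and $m$ and $e$ are at most exponential. A strategy for
Attacker is then a tree of polynomial depth, with exponential branching and
labels of exponential size. It can be guessed and checked in exponential time,
so the complement of $\sim^k$ is in NEXP.
\end{proof}

\section{Related and future work}
\label{sec:related}

Open bisimulation was extended to the spi-calculus by Briais and Nestmann
\cite{bn} and by Tiu \cite{tiu}. The decision procedure of Tiu and Dawson
\cite{td}, on which the SPEC tool is based, reduces the quantification over
respectful substitutions to finitely many solved forms. The principle that the
attacker needs only most general instantiations, which is
Lemma~\ref{lm:mono} here, goes back to that work and to \cite{sangiorgi,tm}.
Horne \cite{horne} shows that open bisimilarity for the applied $\pi$-calculus
agrees with the spi-calculus notion on the corresponding fragment. Horne and
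Mauw \cite{hm} use it as an approximation of labelled bisimilarity, which they
refine when an attack turns out to be spurious. The relations $\sim^k$ give one
form of such refinement with a guaranteed cost. Delaune, Kremer and Ryan
\cite{dkr} give a different sound and incomplete symbolic bisimulation.

Replacing irrelevant parts of an attacker's messages is the method behind the
NP bounds for protocol insecurity \cite{rt}, including the one with exclusive
or \cite{ckrt}. Baudet \cite{baudet} and Chevalier and Rusinowitch \cite{cr}
decide the equivalence of two positive constraint systems for subterm
convergent theories, and Proposition~\ref{prop:unsafe} is a small-witness
result of the same kind. Those results bound a solution of one fixed system.
What we add is Proposition~\ref{prop:interp}: the small solution can be chosen
above a given substitution and below another, on both sides at once, and this
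choice can be repeated without exponential growth. For exclusive or together
with other primitives, procedures for trace equivalence are given in
\cite{bdgk,gk}, as far as we know without a general termination result.

Our lower bounds use the technique of Defender's forcing \cite{js}. The idea of
letting an input store an exponentially large assignment comes from
\cite{deepsec}.

Several questions remain. The theories in the second part of
Theorem~\ref{thm:lower} grow with the instance, and we do not know whether
every \emph{fixed} subterm convergent theory admits a PSPACE procedure. We have
not shown that the union of the relations $\sim^k$ is labelled bisimilarity,
and queries with quantifiers may be needed for that. Our argument also does not
cover Diffie--Hellman exponentiation.

\section{Conclusion}

Tiu and Miller traced the difference between open and late bisimilarity to the
quantification of names and to the excluded middle. Once messages have
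structure, that difference is visible in complexity: for the standard
cryptographic theories, the intuitionistic relation is PSPACE-complete while
the classical one is coNEXP-hard. The price is that open bisimilarity is the
finer relation. A bounded amount of classical reasoning can be added without
leaving polynomial space.

\appendix

\section{Properties of small instantiations}
\label{app:interp}

Until Section~\ref{app:twoproofs} we work on one side, with a frame $\Phi$ of
length $n$. Let $T$ be a set of at most $N$ terms over $V$ that is closed under
subterms and contains the entries of $\Phi$. Fix $\theta$ and $\rho$, and write
$\val u=\val u_{\theta\rho}$ and $\Phi'=\Phi\theta\rho$. Let $\Ded_i$ be the
set of values $M[\Phi']$ of recipes of level at most $i$. The values in
$\Ded_n$ are called \emph{deducible}. Note that $\val x\in\Ded_{\lv(x)}$.

\subsection{Canonical recipes}

The step of a term $f(\bar u)\in T$ is $f(\val{\bar u})$. Let $H$ consist of
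the names in $T$, the atoms occurring in ground right-hand sides, and those
steps of terms in $T$ that are atoms. Then $|H|\le2N$. By induction on $u$,
using $(*)$:
\begin{equation}\label{eq:honest}
\parbox{.82\textwidth}{for $u\in T$, each atom occurring in $\val u$ is in $H$
or occurs in $\val x$ for some variable $x$ of $u$.}
\end{equation}

We choose a well-ordered basis of $\Ded_n$, whose members we call
\emph{generators}. For $i=0,\dots,n$ in turn, enumerate the recipes of level at
most $i$, each after its subterms. Whenever the value of a recipe $M$ is
outside the span of the generators chosen so far, make it a generator of level
$i$. Such an $M$ is not a sum, so there are four kinds of generator. It is a
\emph{variable} or a \emph{handle} generator if $M$ is a variable or a handle.
Otherwise $M=f(\bar M)$, and the generator has the step $f(\bar t)$, where
$\bar t=\bar M[\Phi']$ lies in the span of earlier generators. It is then
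\emph{composed} if this step is an atom, and \emph{reduced} if it is a redex.

Variable and composed generators are atoms, and we call them \emph{plain}. The
generators of level at most $i$ form a basis of $\Ded_i$.

\begin{lemma}\label{lm:gen}
\emph{(a)} Each atom occurring in a generator $g$ is in $H$, or is an earlier
plain generator, or is $g$ itself with $g$ plain.
\emph{(b)} There are at most $2N$ reduced generators.
\emph{(c)} Every variable of level at most $n$ is a variable generator.
\end{lemma}
\begin{proof}
(a) We use induction along the order of the generators. An atom occurring in a
sum of generators occurs in one of them. The variable case is immediate. The
composed and reduced cases follow from the induction hypothesis for $\bar t$,
using $(*)$ in the reduced case. Suppose $g=w_j[\Phi']$ has level $i\ge j$. By
(\ref{eq:honest}), an atom occurring in $g$ is in $H$ or occurs in some
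$\val x$ with $\lv(x)<j$. This value lies in $\Ded_{i-1}$, which is spanned by
earlier generators.

(b) By (a), each reduced generator is the sum of an element of the span of $H$
and of earlier generators. Among more than $|H|$ reduced generators, these
elements of the span of $H$ would be linearly dependent. The last generator
involved in the dependency would then lie in the span of earlier ones. Without
$\oplus$, (a) says directly that each reduced generator is in $H$.

(c) A variable is deducible, so it occurs in a generator. It is neither in $H$
nor composed, so (a) applies.
\end{proof}

For a generator $g$, let $\can(g)$ be its variable, its handle, or
$f(\can(\bar t))$ if its step is $f(\bar t)$. For a deducible $t$, let
$\can(t)$ be the sum of the recipes $\can(g)$ over the expansion of $t$ in the
basis. By induction, $\can(t)[\Phi']=t$, and $\can(t)$ has level at most $i$
whenever $t\in\Ded_i$.

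\subsection{Abstraction}

The \emph{support} of a step that is an atom consists of that atom. For a redex
we fix a matching rule $\ell\to r$ and write the redex as $\ell\sigma$. Its
support consists of the atoms $\ell'\sigma$, where $\ell'$ ranges over the
proper subterms of $\ell$ that are not variables. Let $K$ be the union of $H$
with the supports of the following \emph{listed} steps:
\begin{enumerate}
\item[(i)] the steps of terms in $T$;
\item[(ii)] the steps of the reduced generators;
\item[(iii)] the step $f((\bar M\rho)[\Phi'])$, for each node $f(\bar M)$ of
$(x\theta)_{x\in V}$;
\item[(iv)] optionally, one further step with deducible arguments.
\end{enumerate}

For each plain generator $g\notin K$, choose a distinct variable $y_g$ of the
same level as $g$ that is not a variable of $\theta$. Consider the values in
which only members of $H$ and plain generators occur. By (\ref{eq:honest}) and
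Lemma~\ref{lm:gen}(a), these include all deducible values and all $\val u$ with
$u\in T$. On such values define an additive map $\alpha$ by
\[
\alpha(a)=a\ \text{ for names},\qquad
\alpha(f(\bar t))=f(\alpha(\bar t))\ \text{ if }f(\bar t)\in K,\qquad
\alpha(g)=y_g\ \text{ if }g\notin K.
\]
Here and below, terms are identified with their values.

\begin{lemma}\label{lm:step}
If a listed step $f(\bar t)$ has value $t$, then
$f(\alpha(\bar t))=\alpha(t)$.
\end{lemma}
\begin{proof}
If the step is an atom, it is in $K$ and the claim is the definition of
$\alpha$. Otherwise it is $\ell\sigma$. Let $\sigma'$ map each variable $y$ of
$\ell$ to $\alpha(y\sigma)$. Since $K$ contains the support, induction gives
$\alpha(\ell'\sigma)=\ell'\sigma'$ for every proper subterm $\ell'$ of $\ell$.
Hence $f(\alpha(\bar t))=\ell\sigma'=r\sigma'=\alpha(r\sigma)$. For the last
equality, either $r$ is a proper subterm of $\ell$, or $r$ is ground and all
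its atoms are in $H$.
\end{proof}

Define recipes $\rec(t)$ in the same way as $\can(t)$, with one exception:
$\rec(g)=y_g$ for a plain generator $g\notin K$. Again $\rec(t)$ has level at
most $i$ whenever $t\in\Ded_i$. Put $\Phi^*=\alpha(\Phi')$. For every deducible
$t$,
\begin{equation}\label{eq:rec}
\rec(t)[\Phi^*]=\alpha(t).
\end{equation}
By additivity it suffices to check this for generators, by induction along
their order. For plain and handle generators it follows from the definitions,
and for reduced generators from Lemma~\ref{lm:step}.

Define substitutions by
\[
x\theta^*=\rec(\val x)\quad(x\in V),\qquad
y\rho^*=\rec((y\rho)[\Phi'])\quad(y\text{ a variable of }\theta),\qquad
y_g\pi=\can(g).
\]
All three are respectful, and by construction
\begin{equation}\label{eq:back}
\rec(t)\pi=\can(t).
\end{equation}
Only finitely many of the variables $y_g$ will be used.

\begin{lemma}\label{lm:abs}
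For $u\in T\cup V$ we have
$\val u_{\theta^*}=\val u_{\theta\rho^*}=\alpha(\val u)$. In particular,
$\Phi\theta^*=\Phi\theta\rho^*=\Phi^*$.
\end{lemma}
\begin{proof}
Let $h$ be the homomorphism on terms over $V$ that fixes names and has
$h(x)=\alpha(\val x)$. Lemma~\ref{lm:step} for the steps (i) gives
$h(u)=\alpha(\val u)$ for $u\in T$. So $h(\Phi)=\Phi^*$, and
$(x\theta^*)[\Phi^*]=h(x)$ by (\ref{eq:rec}).

Next, every subterm $M$ of a recipe $x\theta$ satisfies
$(M\rho^*)[\Phi^*]=\alpha((M\rho)[\Phi'])$. This follows by induction on $M$.
We use (\ref{eq:rec}) for variables, the definition of $\Phi^*$ for handles,
additivity for sums, and Lemma~\ref{lm:step} for the steps (iii). Hence
$(x\theta\rho^*)[\Phi^*]=h(x)$ too. Thus $h$ satisfies the equations
(\ref{eq:val}) both for $\theta^*$ and for $\theta\rho^*$.
\end{proof}

\begin{lemma}\label{lm:count}
The recipes $\rec(t)$, together with one additional node, satisfy the bounds on
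nodes in Definition~\ref{def:small}.
\end{lemma}
\begin{proof}
Each node of a recipe $\rec(t)$ is $\rec(g)$, where $g$ is either a composed
generator in $K$, with the same head, or one of the at most $2N$ reduced
generators. There are at most $3N+1$ steps of the kinds (i), (ii) and (iv), and
each has a support of size at most $N$. With $H$, they contribute at most
$3N^2+3N$ atoms to $K$. Adding the reduced generators and the additional node
gives at most $3N^2+5N+1\le 9N^2$ nodes.

It remains to count the contribution of (iii). A node of $\theta$ whose head is
not defined gives a step that is an atom, with the same head. A node with a
defined head contributes at most $N$ atoms. If the theory is thin, at most one
of these has a defined head. So (iii) contributes at most $m+Nd$ atoms, and in
the thin case at most $d$ atoms with a defined head.
\end{proof}

With $\oplus$, a family with few nodes can still have many variables. A change
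of coordinates removes them.

\begin{lemma}\label{lm:vars}
For a family of $q$ recipes with at most $m'$ nodes, there is a respectful
$\kappa$ with a respectful inverse such that, after applying $\kappa$ and
cancelling repeated summands, the family has at most $q+Nm'$ variables. The
number of nodes with any given head does not increase.
\end{lemma}
\begin{proof}
The $q$ recipes and the arguments of their nodes are at most $q+Nm'$ sums of
nodes, handles and variables. Without $\oplus$, the identity will do. With
$\oplus$, let $Y$ be the span of the variables of the family, and let $Y_i$ be
the span of those of level at most $i$. Let $U\subseteq Y$ be the span of the
variable parts of the sums, so that $\dim U\le q+Nm'$.

Build a basis of $Y$ in stages. At stage $i$, first add vectors that extend the
basis of $U\cap Y_{i-1}$ to one of $U\cap Y_i$. They are independent modulo
$Y_{i-1}$. Then complete to a basis of $Y_i$. The number of vectors added
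equals the number of variables of level $i$, and we let the linear map $\kappa$
send them bijectively to those variables. This map preserves every $Y_i$, so it
and its inverse are respectful substitutions. The image of $U$ is spanned by
$\dim U$ variables.
\end{proof}

Any $\theta_0$ satisfies
$\theta_0\sqsubseteq\theta_0\kappa\sqsubseteq\theta_0$. By
Lemma~\ref{lm:basic}(b), recipes $M,M'$ agree in $\Phi_s\theta_0$ exactly when
$M\kappa,M'\kappa$ agree in $\Phi_s\theta_0\kappa$. The families below have at
most $e+N+2$ members. So composing with $\kappa$ at the end preserves all the
required properties and gives the bound $e'$, and we need only check the bounds
on nodes.

\subsection{Proofs of Propositions~\ref{prop:interp} and~\ref{prop:unsafe}}
\label{app:twoproofs}

\begin{proof}[Proof of Proposition~\ref{prop:interp}]
Let $\theta'$ be the substitution of $p'$, and choose $\rho$ with
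$\theta\rho\equiv\theta'$. Apply the construction to $\Phi=\Phi_s$, with $T$
the set of subterms of $\Phi_s$ and $G$, and without a step (iv). Let $\Psi$ be
the other frame, and put $\Psi'=\Psi\theta\rho$. Since $p$ is safe, $\Phi'$ and
$\Psi'$ are statically equivalent.

For each variable $y$ of $\theta$, (\ref{eq:back}) gives
$y\rho^*\pi=\can((y\rho)[\Phi'])$. This recipe has the same value as $y\rho$ in
$\Phi'$, and hence also in $\Psi'$. Lemma~\ref{lm:basic}(a), applied on each
side, gives $\theta\rho^*\pi\equiv\theta\rho$. Therefore
\[
\theta\sqsubseteq\theta\rho^*\sqsubseteq\theta' .
\]
The substitution $\theta'$ satisfies the disequations of $p$ and of $G$, so
$\theta\rho^*$ satisfies them too. In particular $\theta\rho^*$ is an instance
of $p$, and by safety it does not separate.

By Lemma~\ref{lm:abs}, the recipes $x\theta^*$ and $x\theta\rho^*$ have the
same value in $\Phi\theta\rho^*$. They therefore have the same value in
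$\Psi\theta\rho^*$, and Lemma~\ref{lm:basic}(a) gives
$\theta\rho^*\equiv\theta^*$. By Lemma~\ref{lm:count}, the pair
$(\rho^*,\theta^*)$ meets the bounds on nodes.

Form $p''$ from $\theta^*$. Each equation $u=v$ of $G$ has $\val u=\val v$, so
$\theta^*$ satisfies it by Lemma~\ref{lm:abs}. The disequations of $G$ belong
to $p''$. Hence $p''$ forces $G$. We have $p\le p''$ because
$\theta\sqsubseteq\theta^*$ and no disequation was removed. Finally, an
instance of $p'$ lies above $\theta^*$, satisfies the disequations of $p$
because $p\le p'$, and satisfies those of $G$ because $p'$ forces $G$. So
$p''\le p'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unsafe}]
Let $\theta\rho$ be an instance of $p$ that separates. Let $i$ be least such
that two recipes of level at most $i$ agree in one of the instantiated frames
and differ in the other. Name the frames $\Phi$ and $\Psi$ so that they agree
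in $\Phi'=\Phi\theta\rho$ and differ in $\Psi'=\Psi\theta\rho$. Let $T$ be the
set of subterms of $\Phi$. Note that $\can$ does not depend on the step (iv).

For $t\in\Ded_i$ put $h(t)=\can(t)[\Psi']$. By the choice of $i$, the identity
$M[\Psi']=h(M[\Phi'])$ fails for some recipe $M$ of level at most $i$. Take a
smallest such $M$, and let $t_0=M[\Phi']$. The recipe $M$ is not a sum, because
$h$ is additive. It is not a variable, by Lemma~\ref{lm:gen}(c). If $M$ is a
handle, put $M_0=M_1=M$. If $M=f(\bar M)$, let $\bar t=\bar M[\Phi']$, take
$f(\bar t)$ as the step (iv), and put
\[
M_0=f(\can(\bar t)),\qquad M_1=f(\rec(\bar t)).
\]
In both cases put $M_2=\rec(t_0)$. By the minimality of $M$,
\begin{equation}\label{eq:differ}
M_0[\Psi']=M[\Psi']\ne\can(t_0)[\Psi'] .
\end{equation}

Let $\rho_1$ agree with $\rho^*$ on the variables of $\theta$ of level less
than $i$, and let it fix the others. By Lemma~\ref{lm:abs}, the first $i$
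entries of $\Phi\theta\rho_1$ are those of $\Phi^*$. The recipes $M_1$ and
$M_2$ have level at most $i$. By (\ref{eq:rec}) and Lemma~\ref{lm:step}, both
have the value $\alpha(t_0)$ in $\Phi\theta\rho_1$.

Extend $\pi$ to $\pi_1$ by $y\pi_1=y\rho$ for the variables $y$ of $\theta$ of
level at least $i$. For those variables, $y\rho_1\pi_1=y\rho$. For a variable
$y$ of $\theta$ of lower level, $y\rho_1\pi_1$ and $y\rho$ are recipes of level
less than $i$ that agree in $\Phi'$. By the minimality of $i$, they agree in
$\Psi'$ as well. Lemma~\ref{lm:basic}(a) gives
$\theta\rho_1\pi_1\equiv\theta\rho$. So $\theta\rho_1$ lies between $\theta$
and an instance of $p$, and is itself an instance of $p$.

By (\ref{eq:back}), $M_1\pi_1=M_0$ and $M_2\pi_1=\can(t_0)$. If $M_1$ and $M_2$
agreed in $\Psi\theta\rho_1$, then $M_0$ and $\can(t_0)$ would agree in $\Psi'$
by Lemma~\ref{lm:basic}(b). This contradicts (\ref{eq:differ}). The bounds on
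nodes follow from Lemma~\ref{lm:count}, with $M_1$ as the additional node.
\end{proof}

\section{Proofs of the lower bounds}
\label{app:lower}

Here $k=0$, and no process uses mismatch. Let $a$ and $b$ be distinct constants
in normal form, read as true and false. We abbreviate $\out aa$ and $\out bb$
to $\bar a$ and $\bar b$. These will be the only visible outputs, so the two
frames are always equal. Apart from its processes, a position then amounts to
the current values of the input variables, which are the same on both sides.

\subsection{Encoding quantifiers}

A \emph{scheme} is a process $F$ with a distinguished variable $\xi$. Defender
\emph{wins $F$} at a position if she wins there with the processes
$F\{a/\xi\}$ and $F\{b/\xi\}$. For a disjunction $\psi$ of conjunctions $C$ of
equations, put
\[
\Test(\psi)=[\xi=b]\textstyle\sum_{C\in\psi}[C]\,\bar a .
\]
In the open game, Defender wins $\Test(\psi)$ exactly when no instance
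satisfies $\psi$. Also, for an equation $L$, she wins $[L]F$ exactly when she
wins $F$ at every position above the current one that forces $L$. In the
classical game, she wins $\Test(\psi)$ exactly when the current values falsify
$\psi$.

Given a scheme $F$, a variable $v$ and a new name $c$, define
\begin{align*}
E(\gamma,\gamma')&=\bar a.\out ca.\out c\gamma+\bar b.\out cb.\out c{\gamma'},\\
\All\,v.F&=E(\xi,\xi)\ \big|\ c(v).c(\xi).F,\\
\Some\,v.F&=\big([\xi=a](\bar a.E(a,a)+\bar a.E(b,b))
 +[\xi=b](\bar a.E(a,b)+\bar a.E(b,a))\big)\ \big|\ c(v).c(\xi).F .
\end{align*}
Each construction contains $F$ only once, and the second input on $c$ rebinds
$\xi$. The name $c$ is never deducible. Schemes built from tests by these two
constructions and by guards never have an enabled $\tau$-move at the start.

\begin{lemma}\label{lm:gadget}
Let $F$ be such a scheme. In the strong or weak, open or classical game,
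Defender wins $\All\,v.F$ at a position exactly when she wins both $F\{a/v\}$
and $F\{b/v\}$ there. She wins $\Some\,v.F$ exactly when she wins at least one
of them.
\end{lemma}
\begin{proof}
After the visible move of $E(\gamma,\gamma')$, the only enabled moves are two
consecutive communications on $c$. They lead to an instance of $F$, which has
no enabled $\tau$-move, so they do not affect the winner. Defender wins on
equal processes by copying. By Lemma~\ref{lm:mono}, her wins survive any
instantiation that Attacker makes on the way.

Hence, in parallel with $c(v).c(\xi).F$, she wins $E(\gamma,\gamma')$ against
$E(\delta,\delta')$ exactly when both of the following hold: $\gamma=\delta$ or
she wins $F\{a/v\}$; and $\gamma'=\delta'$ or she wins $F\{b/v\}$. This proves
the claim for $\All$.

For $\Some$, if she wins $F\{a/v\}$ she matches $E(a,a)$ with $E(b,a)$ and
$E(b,b)$ with $E(a,b)$. If she wins $F\{b/v\}$ she uses the other matching. If
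she wins neither, Attacker moves to $E(a,a)$, and both her replies lose.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:lower}]
Take a closed quantified Boolean formula with a matrix in conjunctive normal
form, and let $\psi$ be the negation of the matrix, in disjunctive normal form.
Write the literals $v$ and $\neg v$ as $v=a$ and $v=b$. Replace $\forall$ by
$\All$, $\exists$ by $\Some$, and the matrix by $\Test(\psi)$. By
Lemma~\ref{lm:gadget}, Defender wins this scheme exactly when the formula is
true. Over an arbitrary theory, take for $a$ and $b$ two names that both
processes first output on a free variable.
\end{proof}

\subsection{Labelled bisimilarity}

The following problem, oracle 3-satisfiability, is NEXP-complete \cite{bfl}.
The input is a Boolean formula
$\psi(\bar v,\omega_1,\omega_2,\omega_3,t_1,t_2,t_3)$, where each $\omega_i$ is
a block of $h\ge1$ variables. The question is whether there is a
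\emph{solution}, that is, a function $A:\{a,b\}^h\to\{a,b\}$ such that $\psi$
holds for all $\bar v,\omega_1,\omega_2,\omega_3$ when $t_i=A(\omega_i)$. We
may assume that $\psi$ is in disjunctive normal form. To achieve this, apply
Tseitin's translation to $\neg\psi$ and add the new variables to $\bar v$.

Consider the thin theory with pairing, the constants $a$ and $b$, and the rules
\[
\sel(a,\pair y{y'})\to y,\qquad \sel(b,\pair y{y'})\to y' .
\]
For a word $\omega=\beta_1\cdots\beta_j$, write $x|\omega$ for
$\sel(\beta_j,\cdots\sel(\beta_1,x)\cdots)$. Let $\Chk(x)$ be the scheme
$\Some\,\bar v\,\omega_1\omega_2\omega_3.\Test(\psi)$, with $x|\omega_i$ in
place of $t_i$.

\begin{proof}[Proof of Proposition~\ref{prop:classical}]
Consider the scheme $a(x).\Chk(x)$. If there is a solution $A$, Attacker inputs
the complete binary tree whose leaf at $\omega$ is $A(\omega)$, and he wins by
Lemma~\ref{lm:gadget}.

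Suppose there is none. Given the input $x$, put $A(\omega)=a$ if $x|\omega$ has
the value $a$, and $A(\omega)=b$ otherwise. Defender chooses values that
falsify $\psi$ for this $A$. Every equation of the test that holds for $x$ also
holds for $A$, so the test fails and she wins.
\end{proof}

\subsection{Theories that are not thin}

The preceding reduction fails for open bisimilarity, since Attacker can leave
$x$ a variable until Defender has chosen the leaves. We now make him commit to
the whole tree first.

\begin{proof}[Proof of the second part of Theorem~\ref{thm:lower}]
Add to the preceding theory symbols $g_0,\dots,g_h$, where $g_i$ has arity
$h-i+2$. For $\beta,\gamma\in\{a,b\}$ and $0\le i<h$, add the rules
\[
g_h(\beta,\gamma)\to\beta,\qquad
g_i\big(\beta,\pair q{q'},\pair{y_{i+2}}{y'_{i+2}},\dots,
\pair{y_{h+1}}{y'_{h+1}}\big)\to\beta .
\]
Here $q$ ranges over $a$, $b$ and $g_{i+1}(y_{i+1},\dots,y_{h+1})$, and $q'$
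ranges over $a$, $b$ and $g_{i+1}(y'_{i+1},\dots,y'_{h+1})$.

The system terminates. Rules that overlap at the root have the same result.
Reducing $q$ or $q'$ produces $a$ or $b$, and leaves an instance of another
rule with the same result. So all critical pairs join, and the system is
subterm convergent. Each left-hand side has at most two proper subterms with a
defined head.

Let $B_j(v)$ be the complete binary tree of depth $j$ with all leaves $v$. It
has $j+1$ distinct subterms. Consider the scheme
\begin{multline*}
a(x_1).\cdots a(x_{h+1}).\,[g_0(a,x_1,\dots,x_{h+1})=a]\\
\Some\,v_1.[x_1=B_1(v_1)]\ \cdots\ \Some\,v_h.[x_h=B_h(v_h)]\ \Chk(x_{h+1}).
\end{multline*}
If terms may not be shared, replace $x_j=B_j(v_j)$ by the equations
$x_j|a^j=v_j$ and $x_j|a^i=\pair{x_j|a^{i+1}}{x_j|a^{i+1}}$ for $i<j$. We show
that Attacker wins exactly when there is a solution.

Suppose $A$ is a solution. Attacker takes for $x_{h+1}$ the tree of $A$. For
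$j=h,\dots,1$, he takes for $x_j$ the tree of depth $j$ whose leaf at $\omega$
is $g_j(s_\omega,x_{j+1}|\omega,\dots,x_{h+1}|\omega)$, where the $s_\omega$
are distinct variables of level $0$. The first guard holds. When Defender has
chosen $v_j$, he instantiates $s_\omega$ by $v_j$ for all $\omega$ of length
$j$. Every leaf of $x_j$ then reduces to $v_j$, so the next guard holds.
Finally he wins $\Chk(x_{h+1})$.

Suppose there is no solution. Let $I_j$ be the following statement about the
current values: for each $\omega$ of length $j$ there is a value $s$ such that
the step $g_j(s,x_{j+1}|\omega,\dots,x_{h+1}|\omega)$ is a redex. The first
guard implies $I_0$.

Assume $I_j$ with $j<h$. By the shape of the rules, for each $\omega$ of length
$j+1$ the value of $x_{j+1}|\omega$ is $a$, or $b$, or
$g_{j+1}(s,x_{j+2}|\omega,\dots,x_{h+1}|\omega)$ for some $s$. If one of these
values is $a$ or $b$, Defender chooses the opposite constant for $v_{j+1}$. The
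next guard then fails in every instance, and she wins. Otherwise she chooses
$v_{j+1}=a$. In any instance that satisfies the next guard, each of the terms
$g_{j+1}(s,\dots)$ has the value $a$, and so $I_{j+1}$ holds.

Finally, $I_h$ says that $x_{h+1}|\omega$ is $a$ or $b$ for every $\omega$ of
length $h$. These leaves define a function that no later instantiation can
change. It is not a solution, so Defender wins $\Chk(x_{h+1})$ by
Lemma~\ref{lm:gadget}.
\end{proof}

\end{document}
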